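# Periodic and Chaotic Oscillations of a Spatial Soliton in a Weakly Damped Cavity Driven by a Gaussian Beam

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a steady Gaussian beam can sustain periodic and chaotic oscillations of a single soliton in a nonlinear cavity. The result holds at every negative detuning and all sufficiently small damping rates Γ. It covers every drive amplitude from the soliton threshold to 4.6 times that threshold, and all larger amplitudes outside a discrete set. The soliton oscillates across the beam and intermittently makes a large excursion in phase. The numbers of oscillations between excursions can be prescribed freely within a range. This gives periodic solutions with any number of excursions per period, and topological entropy at least $c\sqrt\Gamma$. The proof applies to the Kerr cavity and to other nonlinearities in up to three transverse dimensions.

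## Introduction

A high-finesse Kerr resonator is described by the Lugiato–Lefever equation [1]. Under steady illumination its solitons need not be steady. Oscillation and chaos were found in early simulations with uniform driving [2] and later seen in fiber cavities [3].

Boyce and Chiao [4] simulated the equation with a Gaussian beam. They found oscillation, period doubling and chaos, which they named the *optical whistle*. Their evidence was numerical and taken at a few damping rates. They left open which damping rates allow oscillation, and conjectured that the effect extends beyond the one-dimensional Kerr model.

Here we prove that periodic and chaotic solutions exist in their equation for a whole interval of damping rates $0<\Gamma<\Gamma_0$, at drive amplitudes reaching down to the soliton threshold. The same proof gives the extension to other dimensions and nonlinearities.

## General Considerations

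We first describe the mechanism informally. Three timescales are involved. Diffraction and nonlinearity shape the soliton in a time of order 1. The beam makes its phase and position oscillate in a time $\Gamma^{-1/2}$. Friction acts in a time $\Gamma^{-1}$.

On the middle timescale the phase is a tilted pendulum with *negative* mass, and the position has positive mass. When the pendulum rests at its unstable equilibrium, the soliton oscillates about the beam axis and friction lowers the energy. When the pendulum swings, friction raises the energy, because the mass is negative. The two effects can balance.

During a swing the transverse oscillation is amplified or attenuated, depending on its phase. This exchange of energy decides whether the pendulum returns to its unstable equilibrium. A return is possible at some moment in every transverse period, and the freedom to choose the period produces chaos.

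## The Nonlinear Cavity Equation

In units of the beam waist the field obeys

$$\Psi_t=\tfrac i2\nabla^2\Psi+i\,g(|\Psi|^2)\Psi-i\delta\Psi-\Gamma(\Psi-qf),\qquad f=e^{-|x|^2},\quad x\in\mathbb R^d, \tag{1}$$

where $\delta=-\Delta\omega>0$ is fixed. The model of Ref. [4] is $d=1$, $g(s)=s$. We make two assumptions.

**(H1)** $d\le3$, and $g$ is real and smooth with $g(0)=0$. If $d>1$, all derivatives of positive order of $u\mapsto g(|u|^2)u$ are bounded.

**(H2)** For $\beta$ near $\delta$ there is a smooth family of positive, radially decreasing, exponentially decaying solutions of
$$-\tfrac12\nabla^2Q_\beta+\beta Q_\beta=g(Q_\beta^2)Q_\beta .$$
At $Q=Q_\delta$ the real linearization has one negative eigenvalue and kernel spanned by the $\partial_jQ$. The function $m(\beta)=\frac12\int Q_\beta^2$ has $m'(\delta)>0$.

Assumption (H2) is the usual condition for a stable soliton. It holds for all $\delta>0$ in the one-dimensional Kerr case, where $Q=\sqrt{2\delta}\operatorname{sech}\sqrt{2\delta}\,x$.

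It also holds for $d=2$ and $g(s)=s/(1+\epsilon s)$ with small $\epsilon>0$. There the family is a perturbation of the nondegenerate Townes profile $Q^0$ [5], normalized at $\beta=1$. First-order perturbation theory gives $m'=\frac\epsilon3\int(Q^0)^6+O(\epsilon^2)>0$.

We work with $H^1$ fields that are even in $x_2,\dots,x_d$. We write $\|\cdot\|$ for the $H^1$ norm and $\langle u,v\rangle=\operatorname{Re}\int u\bar v$. Under (H1), Eq. 1 is locally well posed in $H^1$, bounded $H^1$ solutions are unique, and $H^2$ regularity persists [6]. With $G'=g$ and $G(0)=0$, put

$$E=\int\tfrac14|\nabla u|^2-\tfrac12G(|u|^2),\qquad N=\tfrac12\int|u|^2,\qquad P=\tfrac12\operatorname{Im}\int\bar u\,\partial_1u .$$

Let $W_0=E+\delta N$ and $K=W_0+\Gamma q\langle if,u\rangle$. Then Eq. 1 reads $\Psi_t=-iK'(\Psi)-\Gamma\Psi$.

## Soliton Locking and the Whistle

Let $\mathcal Tu=e^{i\phi}u(x_1-X,x_2,\dots,x_d)$, and write $m,m'$ for the values at $\beta=\delta$. Define the overlap and the threshold by

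$$A(X)=\int f(x)\,Q(x_1-X,x_2,\dots,x_d)\,dx,\qquad q_c=\frac{2m}{A(0)} .$$

The function $A$ is analytic, even and maximal at $0$, and $A''(0)=-\int\partial_1f\,\partial_1Q<0$.

For $q<q_c$ no solution stays in a small neighborhood of the solitons $\mathcal TQ$, since there $\dot N=\Gamma(q\langle f,\Psi\rangle-2N)\le-c\Gamma$. We therefore take $q>q_c$ and set

$$\tau=\frac{q_c}q=\cos\alpha,\quad B=\frac A{A(0)},\quad\rho=\frac{m'}m,\quad\gamma=\frac{m'}{qA(0)},\quad\Gamma=\gamma\mu^2,$$

with $0<\alpha<\pi/2$ and $\mu>0$.

In the slow time $s=\mu t$, the variables $\sigma=(\phi,a,X,b)$ will be shown to obey, to leading order,

$$\phi'=a,\qquad a'=B(X)\cos\phi-\tau,\qquad X'=b,\qquad b'=-\rho B'(X)\sin\phi . \tag{2}$$

Call this vector field $V_0$. It is Hamiltonian, with

$$h=-\frac{a^2}2+\frac{b^2}{2\rho}+B(X)\sin\phi-\tau\phi+\text{const}.$$

We choose the constant so that $h$ vanishes at the equilibrium $\sigma_*=(-\alpha,0,0,0)$. The eigenvalues there are $\pm\lambda$ and $\pm i\Omega$, where

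$$\lambda^2=\sin\alpha,\qquad\Omega^2=\kappa\sin\alpha,\qquad\kappa=-\rho B''(0)>0 .$$

The invariant plane $X=b=0$ contains a homoclinic loop $\phi_0(s)$, even in $s$. It rises from $-\alpha$ to $\phi_{\max}=\phi_0(0)\in(\alpha,2\pi-\alpha)$ and returns. We call a passage along this loop an *excursion*.

**Theorem.** *Assume (H1) and (H2). There is a set $\mathcal Q\subset(4.6\,q_c,\infty)$, finite in every bounded interval, such that the following holds for every $q>q_c$ outside $\mathcal Q$, every sufficiently large integer $n$, and all $0<\Gamma<\Gamma_0(q,n)$.*

1. *For every sequence $(k_j)\in\{n,\dots,2n\}^{\mathbb Z}$, Eq. 1 has a solution $\Psi\in C(\mathbb R;H^1)$ with*
$$\|\Psi(t)-\mathcal T_{\phi(t),X(t)}Q\|\le C\sqrt\Gamma\quad\text{for all }t .$$
*Its motion consists of cycles, the $j$th lasting $(2\pi k_j/\Omega+O(1))/\mu$. In that cycle $X$ oscillates $k_j+O(1)$ times with amplitude of order $n^{-1/2}$, and then $\phi$ makes one excursion. The solution determines the sequence up to a shift.*
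2. *If the sequence has least period $\ell$, the solution can be chosen time-periodic, with exactly $\ell$ excursions in its least period.*
3. *These solutions lie in a compact invariant subset of $H^1$ on which the flow has topological entropy at least $c\sqrt\Gamma$, with $c>0$ independent of $\Gamma$.*

## Analytical Results

Constants $c$, $C$ and $O(\cdot)$ are independent of $n$ and $\mu$. A subscript $n$ allows dependence on $n$. We choose $n$ large first and then $\mu$ small.

### Slow Motion of the Soliton

Let $L=W_0''(Q)$ and $R=\partial_\beta Q_\beta|_{\beta=\delta}$. Then

$$L(iQ)=L\partial_1Q=0,\qquad LR=-Q,\qquad L(ix_1Q)=-i\partial_1Q .$$

Put
$$\mathcal N=\operatorname{span}\{iQ,\partial_1Q,R,ix_1Q\},\qquad Z=\{z:\langle iz,u\rangle=0\text{ for all }u\in\mathcal N\}.$$

We use the standard consequences of (H2) [7]. The space splits as $\mathcal N\oplus Z$, and $iL$ respects the splitting. On $Z$, the form $\|z\|_L^2=\langle Lz,z\rangle$ is equivalent to $\|z\|^2$. For each $k\ge0$, the map $iL:Z\cap H^{k+2}\to Z\cap H^k$ is invertible.

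Fix a closed ball $\mathcal K\subset\mathbb R^4$ with the loop and $\sigma_*$ in its interior. Write $f_\sigma=\mathcal T^{-1}f$.

**Lemma 1.** *There are smooth functions of $(\sigma,\mu)$,*
$$y=Q+\mu(aR+ibx_1Q)+\sum_{l=2}^5\mu^lY_l(\sigma),\quad Y_l\in Z\cap\bigcap_kH^k,\qquad V=V_0+O(\mu),$$
*with the following properties on $\mathcal K$. If $\nu=\mu V_\phi$, $v=\mu V_X$ and $W=W_0+\nu N-vP$, then*

$$\mu\,\partial_\sigma y\cdot V=-iW'(y)-\Gamma(y-qf_\sigma)+\mathcal R,\qquad\|\mathcal R\|_{H^k}=O(\mu^6)\ \text{ for each }k. \tag{3}$$

*Moreover, the function $\mathcal E(\sigma)=K(\mathcal Ty)/(m'\mu^2)-\tau\phi+\mathrm{const}$ satisfies $\mathcal E=h+O(\mu)$ in $C^1$, and*

$$V\cdot\nabla\mathcal E=2\gamma\mu\,(a^2-b^2/\rho)+O(\mu^2). \tag{4}$$

*Proof.* Expand $V=\sum\mu^lV_l$. At order $\mu$, Eq. 3 gives $V_{0,\phi}=a$ and $V_{0,X}=b$. At order $\mu^l$, for $2\le l\le5$, it reads

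$$V_{l-2,a}R+V_{l-2,b}\,ix_1Q+V_{l-1,\phi}\,iQ-V_{l-1,X}\,\partial_1Q+iLY_l=\text{terms already determined}.$$

The splitting $\mathcal N\oplus Z$ determines the four coefficients and $Y_l$ uniquely.

To identify the rest of $V_0$, pair Eq. 3 with $N'(y)=y$ and with $P'(y)=-i\partial_1y$. The term $iW'(y)$ drops out by phase and translation invariance. Since

$$N(y)=m+\mu m'a+O(\mu^2),\qquad P(y)=\mu mb+O(\mu^2),$$

we obtain $m'V_{0,a}=\gamma(qA\cos\phi-2m)$ and $mV_{0,b}=-\gamma qA'\sin\phi$. This is Eq. 2.

Next,
$$K(\mathcal Ty)=W_0(Q)+\tfrac12\mu^2(mb^2-m'a^2)+m'\mu^2B\sin\phi+O(\mu^3),$$
which gives $\mathcal E=h+O(\mu)$.

Finally, let $u=\mathcal Ty$, and let a dot denote differentiation along $\mu V$. Equation 3 says that $\dot u=-iK'(u)-\Gamma u+O(\mu^6)$. Pairing with $i\dot u$ gives $\dot K=\Gamma\langle iu,\dot u\rangle+O(\mu^7)$. We have

$$\langle iu,\dot u\rangle=2\nu N(y)-2vP(y)+\langle iy,\dot y\rangle=2m\nu+2\mu^2(m'a^2-mb^2)+O(\mu^3).$$

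Here $\langle iy,\dot y\rangle=O(\mu^3)$ because $iQ$ is orthogonal to $R$ and to $ix_1Q$. The term $2m\nu$ cancels the derivative of $\tau\phi$ in $\mathcal E$, leaving Eq. 4. ∎

A field near the solitons can be written uniquely, with $\phi$ modulo $2\pi$, as

$$\Psi=\mathcal T\big(y(\sigma)+z\big),\qquad z\in Z .$$

Indeed, the implicit function theorem selects $\phi$ and $X$ so that $\mathcal T^{-1}\Psi-Q$ has no component along $iQ$ or $\partial_1Q$. Its other two components in $\mathcal N$ are $\mu a$ and $\mu b$, and these determine $z$. Define the radiation energy

$$U=W(y+z)-W(y)-\langle W'(y),z\rangle .$$

**Lemma 2.** *As long as a solution of Eq. 1 has $\sigma\in\mathcal K$ and $\|z\|_L\le2\mu^3$, we have $2U=(1+O(\mu))\|z\|_L^2$ and*

$$\frac{d\sigma}{ds}=V_0+O(\mu),\qquad\frac{d\mathcal E}{ds}=2\gamma\mu\,(a^2-b^2/\rho)+O(\mu^2), \tag{5}$$

$$\frac{dU}{ds}\le\mu\big(-\gamma+C|\sigma-\sigma_*|\big)U+C\mu^9 . \tag{6}$$

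*Proof.* We compute for $H^2$ solutions. The integrated statements extend to $H^1$ by continuous dependence.

Put $\varkappa=|\sigma-\sigma_*|+\mu$ and $D=W'(y+z)-W'(y)$. Since $y-Q$, $\nu$ and $v$ are $O(\mu\varkappa)$,

$$D=Lz+O(\mu\varkappa\|z\|)\quad\text{in }H^{-1}. \tag{7}$$

Taylor expansion also gives the stated formula for $U$, and $\langle D,z\rangle=2U+O(\|z\|^3)$.

Define errors $e$ by $\dot\sigma-\mu V=(e_\phi,\ e_a/\mu,\ e_X,\ e_b/\mu)$. Subtracting Eq. 3 from the equation for $y+z$ gives

$$z_t=-iD-\Gamma z-\mathcal R-\mathcal G,$$
$$\mathcal G=e_\phi\,i(y+z)-e_X\,\partial_1(y+z)+e_aR+e_b\,ix_1Q+O(\mu|e|),$$

where the last remainder is bounded in $H^1$. Project onto $\mathcal N$. The terms $z_t$, $iLz$ and $z$ disappear, so

$$|e|\le C(\mu\varkappa\|z\|+\mu^6)\le C\mu^4 .$$

Hence $d\sigma/ds=V+O(\mu^2)$, and Eq. 5 follows from Lemma 1. Since $V_0(\sigma_*)=0$, we also have $|\dot\sigma|\le C\mu\varkappa$.

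Now $\dot U=\langle D,z_t\rangle+\partial_\sigma U\cdot\dot\sigma$. The function $U$ depends on $\sigma$ only through $y$, $\nu$ and $v$, whose $\sigma$-derivatives are $O(\mu)$. Therefore $\partial_\sigma U\cdot\dot\sigma=O(\mu^2\varkappa\|z\|^2)$.

Invariance of $W$ gives

$$\langle D,i(y+z)\rangle=-\langle W'(y),iz\rangle,\qquad\langle D,\partial_1(y+z)\rangle=-\langle W'(y),\partial_1z\rangle .$$

Both are $O(\mu\|z\|)$, since $W'(y)=O(\mu)$. The same bound holds for $\langle D,R\rangle$ and $\langle D,ix_1Q\rangle$, by Eq. 7 and because $\langle Lz,R\rangle=\langle Lz,ix_1Q\rangle=0$ on $Z$. Thus $\langle D,\mathcal G\rangle=O(\mu|e|\|z\|)$.

Altogether,

$$\dot U\le(-2\gamma+C\varkappa)\mu^2U+C\mu^6\|z\| .$$

Using $C\mu^6\|z\|\le\frac\gamma2\mu^2U+C'\mu^{10}$ and dividing by $\mu$ gives Eq. 6. ∎

Equation 6 allows the radiation to grow during an excursion. It decays during the much longer stay near $\sigma_*$.

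### Scattering by an Excursion

Linearizing Eq. 2 transversally to the loop gives

$$X''+p(s)X=0,\qquad p=-\kappa\sin\phi_0(s)\to\Omega^2\quad(s\to\pm\infty). \tag{8}$$

Call $q$ *reflectionless* if every real solution of Eq. 8 has the same amplitude at $-\infty$ as at $+\infty$. Let $\mathcal Q$ be the set of such $q$.

**Lemma 3.** *The set $\mathcal Q$ lies in $(4.6\,q_c,\infty)$ and is finite in every bounded interval.*

*Proof.* Let $\psi$ be the solution asymptotic to $e^{i\Omega s}$ at $+\infty$, and put $u=|\psi|^2$. Since $p$ is even,

$$\psi(s)=c_1\overline{\psi(-s)}+c_2\psi(-s),\qquad|c_1|^2-|c_2|^2=1 .$$

The real solution $\operatorname{Re}(e^{i\vartheta}\psi)$ has amplitude $1$ at $+\infty$ and amplitude $|e^{i\vartheta}c_1+e^{-i\vartheta}\bar c_2|$ at $-\infty$. If $q$ is reflectionless, then $c_2=0$, so $u$ is even and $u'(0)=0$.

We show that $u'(0)<0$ whenever $\phi_{\max}\le\pi$. Let $s_0>0$ be the zero of $\phi_0$. On $[s_0,\infty)$ we have $-\alpha<\phi_0\le0$, $\phi_0'<0$ and $\phi_0''=\cos\phi_0-\tau>0$. Hence on this interval

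$$p'=-\kappa\phi_0'\cos\phi_0>0,\qquad p''=\kappa\big(\phi_0'^2\sin\phi_0-\phi_0''\cos\phi_0\big)<0 .$$

The function $\chi=-u'$ satisfies
$$\chi''+4p\chi=F,\qquad F=2p'u .$$

For large $s$, both $\phi_0$ and $e^{-i\Omega s}\psi$ are convergent power series in $e^{-\lambda s}$. Their leading terms give $\chi\sim2p'/(\lambda^2+4\Omega^2)>0$.

Suppose that $\chi$ has a largest zero $s_1\ge s_0$. On $(s_1,\infty)$ we then have $\chi>0$ and $F'=2p''u-2p'\chi<0$, so

$$\big(\tfrac12\chi'^2+2p\chi^2-F\chi\big)'=2p'\chi^2-F'\chi>0 .$$

The bracket tends to zero at infinity, so it is negative at $s_1$. But at $s_1$ it equals $\frac12\chi'^2\ge0$, a contradiction. Thus $u'(s_0)<0$.

On $[0,s_0]$ we have $0\le\phi_0\le\pi$, so $p\le0$ and $u''=2|\psi'|^2-2pu\ge0$. Therefore $u'(0)\le u'(s_0)<0$.

By conservation of $h$, the condition $\phi_{\max}\le\pi$ is equivalent to $\tan\alpha\le\pi+\alpha$. This in turn is equivalent to
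$$q/q_c\le\sqrt{1+x_*^2},$$
where $x_*=4.4934\ldots$ is the first positive root of $\tan x=x$. The right side exceeds $4.6$.

Finally, the power series above, and hence their continuations to the turning point $s=0$, depend analytically on $\alpha\in(0,\pi/2)$. So $u'(0)$ is analytic in $\alpha$ and not identically zero, and its zeros are isolated. ∎

From now on, $q\notin\mathcal Q$.

### One Cycle of the Reduced System

Moser's theorem [8] provides analytic canonical coordinates $(\xi,\eta,w)\in\mathbb R^2\times\mathbb C$ near the saddle-center $\sigma_*$. In them $h$ depends only on $I=|w|^2/2$ and $J=\xi\eta$:

$$h=\Omega I+\lambda J+O(I^2+J^2),\qquad\xi'=h_J\,\xi,\quad\eta'=-h_J\,\eta,\quad w'=ih_I\,w .$$

To first order, $\xi$ and $\eta$ are $\big(\lambda(\phi+\alpha)\pm a\big)/\sqrt{2\lambda}$. The loop therefore leaves along $\xi>0$ and returns along $\eta>0$.

The surface $w=0$ coincides with $X=b=0$. Indeed, if the latter were a nonzero graph $w=\sum c_{kl}\xi^k\eta^l$, invariance would force $\big((k-l)\lambda-i\Omega\big)c_{kl}=0$ for its lowest-order terms.

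Fix a small $r>0$ and let $\Sigma=\{\eta=r\}$. Near the loop, the flow from $\{\xi=r\}$ to $\Sigma$ preserves $h$ and the surface $w=0$. It therefore has the form

$$w\mapsto Mw+O(|w|^2+|h||w|), \tag{9}$$

with $M$ real-linear. Up to rotations, $M$ is the scattering map of Eq. 8. It preserves area, and it is not an isometry because $q\notin\mathcal Q$. Hence there are $\theta\in[0,2\pi)$ and $\varsigma>1$ such that

$$|Me^{i\theta}|=\varsigma,\qquad|Me^{i(\theta+\pi/2)}|=1/\varsigma,$$

and $M$ maps the quadrant between these two directions onto a quadrant. Let $\Theta$ be a closed interval of angles of length $\pi$ centered on the image quadrant.

With $S=\int_{\mathbb R}\phi_0'^2\,ds$, put

$$h_-=\frac{S\Omega}{8\pi n},\qquad h_+=\frac{S\Omega}{\pi n},\qquad\xi_-=re^{-5\pi n\lambda/\Omega},\qquad\xi_+=re^{-\pi n\lambda/\Omega}.$$

**Lemma 4.** *Let $n$ be large. Consider an orbit of Eq. 2 starting on $\Sigma$ with $\xi\in[\xi_-,\xi_+]$, $h\in[h_-/2,2h_+]$ and $\arg w\in\Theta$. It stays within $O(n^{-1/2})$ of the loop, crosses $\xi=r$ transversally, and returns transversally to $\Sigma$ at a time $T$ and a point $(\tilde\xi,\tilde w)$. Let $\Phi$ be the continuously followed value of $\arg w$ at $\xi=r$. Then*

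$$\Phi=\frac\Omega\lambda\log\frac r\xi+O(1),\qquad T=\frac\Phi\Omega+O(1), \tag{10}$$

$$\tilde w=|w|\big(Me^{i\Phi}+O(n^{-1/2})\big),\qquad\lambda r\tilde\xi=h\big(1-|Me^{i\Phi}|^2\big)+O(n^{-3/2}), \tag{11}$$

$$\int_0^T\Big(a^2-\frac{b^2}\rho\Big)ds=S-\frac{h\Phi}\Omega+O(n^{-1/2}),\qquad\int_0^T|\sigma-\sigma_*|\,ds=O(\sqrt n). \tag{12}$$

*Proof.* During the local passage $I$ and $J$ are constant, and $J$ is exponentially small in $n$. Thus
$$I=h/\Omega+O(n^{-2}),\qquad h_I=\Omega+O(1/n),\qquad h_J=\lambda+O(1/n).$$
The passage takes the time $h_J^{-1}\log(r/\xi)=O(n)$, and the rest of the cycle takes a bounded time. This gives Eq. 10.

Equation 9 gives $\tilde w$. Conservation of energy, $h=\Omega|\tilde w|^2/2+\lambda r\tilde\xi+O(n^{-2})$, then gives $\tilde\xi$.

In the local passage, $\int(|\xi|+|\eta|)\,ds=O(1)$ and $|w|=O(n^{-1/2})$. This proves the second part of Eq. 12.

For the first part, note that up to errors $O\big(|w|(|\xi|+|\eta|+|w|)\big)$, the variable $a$ equals its value at $w=0$, and $b$ equals its linear part in $w$. These errors change the integral by $O(n^{-1/2})$.

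Since $\xi\eta$ is exponentially small, the main term of $\int a^2$ is the integral over the two tails of the loop, up to $O(1/n)$. The main term of $b^2/\rho$ is $2\Omega I\cos^2(\arg w+\text{const})$, whose integral is $h\Phi/\Omega+O(1/n)$. The rest of the cycle supplies the remaining part of $S$, up to $O(n^{-1/2})$. ∎

### Oscillation and Chaos

We now prove the theorem.

**The box.** Since $\mathcal E=h+O(\mu)$ in $C^1$, we may use $(\xi,\mathcal E,\arg w)$ as coordinates on the relevant part of $\Sigma$. Let

$$\mathcal B=[\xi_-,\xi_+]\times\mathcal Y,\qquad\mathcal Y=[h_-,h_+]\times\Theta\times\{z\in Z:\|z\|_L\le\mu^3\}.$$

With the weak topology on $z$, both sets are convex, compact and metrizable. Each point of $\mathcal B$ is an initial field for Eq. 1.

On slow-time intervals of length $O(n)$, Eq. 6 gives $U\le e^{C_n\mu}\big(U(0)+C_n\mu^9\big)$. Equation 5 and Gronwall's inequality keep $\sigma$ within $O_n(\mu)$ of the corresponding orbit of Eq. 2. A continuity argument therefore shows that the hypotheses of Lemma 2 hold throughout one cycle and slightly beyond.

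The crossings remain transversal by Eq. 5. Thus the angle $\Phi$ and the return map $\Pi$ to $\Sigma$ are defined on all of $\mathcal B$ for Eq. 1. Equations 10–12 hold for them with additional errors $O_n(\mu)$.

Both $\Phi$ and $\Pi$ are weakly continuous. To see this, take weakly convergent data. The solutions are bounded in $H^1$, with time derivatives bounded in $H^{-1}$. By local compactness and uniqueness they converge weakly, uniformly on bounded time intervals, to the solution with the limiting data. The parameters $\sigma$ are defined by pairings with smooth decaying functions, so they converge uniformly. Transversality then gives convergence of the crossing times.

**The strips.** For $n\le k\le2n$, define the disjoint compact sets

$$\mathcal S_k=\{\theta+2\pi k\le\Phi\le\theta+\tfrac\pi2+2\pi k\}\subset\mathcal B .$$

They have three properties.

*(a) On the face $\xi=\xi_+$ we have $\Phi<\theta+2\pi k$. On the face $\xi=\xi_-$ we have $\Phi>\theta+\frac\pi2+2\pi k$.*

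By Eq. 10, the values of $\Phi$ on these faces are $\pi n+O(1)$ and $5\pi n+O(1)$.

*(b) Where $\Phi=\theta+2\pi k$ we have $\tilde\xi<0$. Where $\Phi=\theta+\frac\pi2+2\pi k$ we have $\tilde\xi>\xi_+$.*

By Eq. 11, $\tilde\xi\le-c/n$ in the first case and $\tilde\xi\ge c/n$ in the second, while $\xi_+$ is exponentially small.

*(c) On $\mathcal S_k$, the remaining coordinates of $\Pi$ lie in $\mathcal Y$.*

For $\arg\tilde w$, this follows from Eq. 11 and the choice of $\Theta$.

For the energy, Eqs. 5 and 12 give

$$\tilde{\mathcal E}-\mathcal E=2\gamma\mu\Big[S-\frac{2\pi k\,\mathcal E}\Omega+O(n^{-1/2})+O_n(\mu)\Big].$$

If $\mathcal E\le\frac32h_-$, then $2\pi k\mathcal E/\Omega\le\frac34S$ and the energy increases. If $\mathcal E\ge\frac34h_+$, then $2\pi k\mathcal E/\Omega\ge\frac32S$ and it decreases. The change is $O(\mu)$ in all cases, so $\tilde{\mathcal E}\in[h_-,h_+]$.

For the radiation, integrate Eq. 6 using $T\ge cn$ and $\int|\sigma-\sigma_*|\,ds=O(\sqrt n)$. This gives

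$$\|\tilde z\|_L^2\le(1+C\mu)\,e^{-\mu(cn-C\sqrt n)}\mu^6+C_n\mu^9\le\mu^6$$

for large $n$ and then small $\mu$.

**Prescribing the sequence.** Write points of $\mathcal B$ as $p=(\xi,\zeta)$ with $\zeta\in\mathcal Y$. By (b), (c) and the extension theorems of Tietze and Dugundji, the restriction of $\Pi$ to $\mathcal S_k$ extends to a continuous map $(F_k,H_k):\mathcal B\to\mathbb R\times\mathcal Y$ with

$$F_k<\xi_-\ \text{ where }\Phi\le\theta+2\pi k,\qquad F_k>\xi_+\ \text{ where }\Phi\ge\theta+\tfrac\pi2+2\pi k . \tag{13}$$

Given $(k_j)$, define a continuous map of $\mathcal B^{\mathbb Z}$ into itself by

$$p_j\longmapsto\Big(\big[\xi_j+F_{k_j}(p_j)-\xi_{j+1}\big],\ H_{k_{j-1}}(p_{j-1})\Big),$$

where $[\,\cdot\,]$ denotes the nearest point of $[\xi_-,\xi_+]$. By the Schauder–Tychonoff theorem it has a fixed point.

At a fixed point no $\xi_j$ is an endpoint, since (a) and Eq. 13 would move it strictly inward. Hence $F_{k_j}(p_j)=\xi_{j+1}\in[\xi_-,\xi_+]$. Equation 13 then forces $p_j\in\mathcal S_{k_j}$, so $\Pi(p_j)=p_{j+1}$.

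Joining the cycles gives a solution defined for all time. Lemma 4 describes its motion, and the strips it visits recover the sequence. This proves part 1.

For a sequence of least period $\ell$, apply the same argument on $\mathcal B^{\mathbb Z/\ell\mathbb Z}$. The resulting solution is periodic. It meets $\mathcal B$ once per cycle, so a shorter period would give a shorter period of the sequence. This proves part 2.

**Entropy.** Let $\Lambda_0$ consist of the points with a complete $\Pi$-orbit in $\bigcup_k\mathcal S_k$, and let $\Lambda$ be the union of their trajectories. Both sets are weakly compact.

The weak and norm topologies agree on $\Lambda$. Indeed, bounded complete solutions satisfy

$$N(t)=\Gamma q\int_{-\infty}^te^{-2\Gamma(t-t')}\langle f,\Psi\rangle\,dt',$$

$$E(t)=\Gamma\int_{-\infty}^te^{-2\Gamma(t-t')}\Big[q\langle E'(\Psi),f\rangle+\int\big(g(|\Psi|^2)|\Psi|^2-G(|\Psi|^2)\big)dx\Big]dt' .$$

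Weak convergence in $\Lambda$ at one time implies weak convergence at all times. The first identity upgrades it to $L^2$ convergence. The second then gives convergence of $E$, and hence convergence in $H^1$.

The strips define a continuous map from $\Lambda_0$ onto the full shift on $n+1$ symbols, intertwining $\Pi$ with the shift. The flow on $\Lambda$ is a suspension of $\Pi$ with return time at most $Cn/\mu$. By Abramov's formula and the variational principle, its entropy is at least

$$\frac{\mu\log(n+1)}{Cn}.$$

Since $\mu=\sqrt{\Gamma/\gamma}$, this proves part 3. ∎

## Discussion

Earlier work on time-dependent cavity solitons is largely numerical or experimental [2–4]. For localized beams, Cardoso, Salasnich and Malomed [9] studied steady states. Hendry *et al.* [10] showed numerically that a soliton can leave the peak of the beam and break the reflection symmetry.

Among rigorous results, Bengel [11] and Bengel and de Rijk [12] construct stationary solitons at small damping and determine their stability. The reduced Evans function of Ref. [12], derived for periodic forcing, corresponds to the linearization of a system of the form of Eq. 2. Bengel [13] gives an all-time reduction to a first-order equation for the position, which has no chaotic orbits.

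Li [14] obtained a horseshoe for a perturbed nonlinear Schrödinger equation on a periodic interval, under genericity assumptions. Turaev and Zelik [15] proved space-time chaos in Ginzburg–Landau equations. We know of no earlier proof of chaos for Eq. 1 on the whole space. The present theorem needs no genericity assumption for $q_c<q\le4.6\,q_c$, and its lower threshold is sharp for solutions that remain near $\mathcal TQ$.

Several ingredients are borrowed.

- Collective-coordinate equations for driven solitons go back to Kaup and Newell [16]; see Ref. [17] for nonuniform driving.
- Lemma 2 builds on the modulation method of Refs. [7, 18].
- Horseshoes near a saddle-center loop, and their connection with scattering, are due to Lerman, to Mielke, Holmes and O'Reilly, and to Grotta Ragazzo [19].
- Homoclinic excursions are used to overcome dissipation in Ref. [20].
- The monotonicity step in Lemma 3 is a case of Hartman's results [21].
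- The fixed-point argument is a form of the covering method [22], and the compactness argument is Ball's [23].

The new steps are the energy balance produced by the negative phase mass, the explicit range without reflectionless drives, and the control of radiation for infinite time. That control is needed because radiation decays no faster than friction acts on the soliton.

The theorem has limits. We do not show that these solutions attract nearby fields, or that they are reached from an empty cavity. They are not even in $x_1$, and we do not identify them with the particular breathing orbits computed in Ref. [4]. We give no numerical value for $\Gamma_0$, and the cases $q\in\mathcal Q$ and $\Delta\omega\ge0$ remain open.

Within these limits, the theorem shows that there is no positive lower bound on the damping rates that allow periodic and chaotic oscillation. It also shows that such oscillation extends beyond the one-dimensional Kerr model, to every medium satisfying (H1) and (H2).

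## References

[1] L. A. Lugiato and R. Lefever, Phys. Rev. Lett. **58**, 2209 (1987).

[2] K. Nozaki and N. Bekki, Physica D **21**, 381 (1986).

[3] F. Leo, L. Gelens, P. Emplit, M. Haelterman and S. Coen, Opt. Express **21**, 9180 (2013).

[4] J. Boyce and R. Y. Chiao, *A transverse oscillation arising from spatial soliton formation in nonlinear optical cavities*, arXiv preprint (October 1998).

[5] M. K. Kwong, Arch. Rational Mech. Anal. **105**, 243 (1989).

[6] T. Cazenave, *Semilinear Schrödinger Equations* (AMS, 2003).

[7] M. I. Weinstein, SIAM J. Math. Anal. **16**, 472 (1985).

[8] J. Moser, Comm. Pure Appl. Math. **11**, 257 (1958); H. Rüssmann, Math. Ann. **154**, 285 (1964).

[9] W. B. Cardoso, L. Salasnich and B. A. Malomed, Sci. Rep. **7**, 16876 (2017).

[10] I. Hendry *et al.*, Phys. Rev. A **97**, 053834 (2018).

[11] L. Bengel, arXiv:2312.08205.

[12] L. Bengel and B. de Rijk, arXiv:2608.14077.

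[13] L. Bengel, arXiv:2607.26617.

[14] Y. C. Li, arXiv:math/0206270.

[15] D. Turaev and S. Zelik, arXiv:1002.3406.

[16] D. J. Kaup and A. C. Newell, Proc. R. Soc. London A **361**, 413 (1978).

[17] F. G. Mertens, N. R. Quintero and A. R. Bishop, arXiv:0907.2438.

[18] J. Fröhlich, S. Gustafson, B. L. G. Jonsson and I. M. Sigal, Commun. Math. Phys. **250**, 613 (2004).

[19] L. M. Lerman, Selecta Math. Soviet. **10**, 297 (1991); A. Mielke, P. Holmes and O. O'Reilly, J. Dynam. Differential Equations **4**, 95 (1992); C. Grotta Ragazzo, Commun. Math. Phys. **166**, 255 (1994).

[20] S. W. Akingbade, M. Gidea and T. M-Seara, arXiv:2206.14878.

[21] P. Hartman, Amer. J. Math. **83**, 154 (1961).

[22] P. Zgliczyński and M. Gidea, J. Differential Equations **202**, 32 (2004).

[23] J. M. Ball, Discrete Contin. Dyn. Syst. **10**, 31 (2004).
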